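\documentclass[twocolumn]{autart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\begin{document}
\renewcommand\triangleq{\overset{\scriptscriptstyle\Delta}{=}}
\renewcommand\square{\Box}
\newcommand\bw{\mathbf{w}}
\newcommand\by{\mathbf{y}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cX{\mathcal{X}}
\newcommand\cE{\mathcal{E}}
\newcommand\cR{\mathcal{R}}

\begin{frontmatter}
\title{Global Stability of Cycles in Impulsive Goodwin's Oscillators of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Impulsive Goodwin's Oscillator (IGO) always has a periodic solution with one impulse per period, a 1-cycle. Conditions for this solution to attract all others have been available only for first-order plants. We give two necessary and sufficient criteria for plants of any order. The first applies when an explicit index $\chi$, which measures the memory of the loop outside its slowest stage, is less than one. The 1-cycle is then globally asymptotically stable if and only if the IGO has no other cycle with one or two impulses per period, a property decided by two scalar equations. The threshold $\chi=1$ is optimal. Under a stronger bound, the same principle holds at later period doublings. The second criterion needs no memory bound: for strictly monotone modulation functions, it characterizes global convergence under arbitrarily delayed and averaged measurements. For a family of frequency-modulated drug-dosing controllers, we prove that the local stability limit is also the global one.
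\end{abstract}
\end{frontmatter}

\section{Introduction}

In many feedback loops the control action is a train of short pulses whose size and timing depend on a measured output \cite{GC98}. Hormones are secreted in this way, and drugs are given in this way when they are injected or swallowed. Such a loop cannot rest at a set point. Its normal regime is periodic, and the basic question is whether this regime is restored after a large disturbance.

The impulsive Goodwin's oscillator (IGO) \cite{CMS09} is a standard model of this situation. It consists of a chain of $m$ first-order stages closed by an amplitude- and frequency-modulated feedback. Proskurnikov, Runvik and Medvedev \cite{PRM24} proved that a solution with one impulse per period, called a 1-cycle, exists for every $m$. They also proved that it is unique for $m\le10$ if the modulation is monotone. Local stability of the 1-cycle is well understood \cite{C20,PM24,MPZ25} and is the basis of a design method for dosing controllers \cite{MPZ24,MPZ25}.

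A local guarantee does not suffice for that purpose, since a treatment starts from the drug-free state, far from the cycle. To our knowledge, global attractivity has been established only for $m=1$, where the return map is scalar \cite{MP26}. For $m\ge2$ the return map is in general neither monotone nor invertible. Under frequency modulation it is not of Lur'e type either, because the transition matrix depends on the output. Simulations suggest that complex behavior arises mainly through period doubling \cite{ZCM12}. This paper determines a sharp condition under which period doubling is the only obstacle to global stability.

First, we introduce a memory index $\chi$ and prove that, for $\chi<1$ and any order $m$, all solutions converge to 1-cycles if and only if there is no 2-cycle (Theorem~\ref{thm.main}). The key tool is a Lipschitz Lyapunov function for an arbitrary Lipschitz interval map without 2-cycles. The same tool treats convergence to longer cycles (Theorem~\ref{thm.N}).

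Second, we show that the threshold $\chi=1$ cannot be raised. Moreover, without a memory bound, local stability and the absence of short cycles do not imply global stability for any plant of order $m\ge3$ (Theorem~\ref{thm.sharp}).

Third, with no memory bound, we compute the exact asymptotic range of the sampled output under delayed and averaged measurements (Theorem~\ref{thm.robust}). For $m=2$, and for $m=3$ with a moderate range of interpulse intervals, the resulting stability test involves only the scalar ``equation of periods'' (Corollary~\ref{cor.R}).

Sections~\ref{sec.igo} and~\ref{sec.setup} describe the model and the problems. The results are stated in Section~\ref{sec.main} and proved in Section~\ref{sec.proof} and the Appendix. Section~\ref{sec.ex} applies them to neuromuscular blockade.

\section*{Notation}

We write $\mathbb{R}_+=[0,\infty)$ and $\mathbb{N}_0=\{0,1,\ldots\}$. Inequalities between vectors are entrywise, and $f^k$ is the $k$th iterate of a map $f$. A scalar function \emph{has slopes in} an interval if all its difference quotients lie there. For a sequence $(y_n)_{n\in\mathbb{Z}}$, the history at step $n$ is $\by_n\triangleq(y_n,y_{n-1},\ldots)$.

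\section{The impulsive Goodwin's oscillator}\label{sec.igo}

Let $A$ be the lower bidiagonal $m\times m$ matrix with diagonal $-a_1,\ldots,-a_m$ and subdiagonal $g_1,\ldots,g_{m-1}$, where all $a_i,g_i>0$. Let $B=(1,0,\ldots,0)^\top$ and $C=(0,\ldots,0,1)$. The system IGO($m$) obeys $\dot x=Ax$ between the firing times $t_n$, and
\begin{equation}\label{eq.igo}
\begin{gathered}
x(t_n^+)=x(t_n^-)+\lambda_nB,\qquad t_{n+1}=t_n+T_n,\\
\lambda_n=F(y_n),\quad T_n=\Phi(y_n),\quad y_n\triangleq Cx(t_n^-).
\end{gathered}
\end{equation}
The modulation functions $F,\Phi$ are continuous on $\mathbb{R}_+$ and satisfy
\begin{equation}\label{eq.bounds}
0<\Phi_1\le\Phi\le\Phi_2,\qquad 0<F_1\le F\le F_2.
\end{equation}
The modulation is called \emph{monotone} if $F$ is non-increasing and $\Phi$ is non-decreasing. The states $X_n\triangleq x(t_n^-)\in\mathbb{R}^m_+$ form an orbit of the return map
\[
Q(x)=e^{\Phi(Cx)A}\big(x+F(Cx)B\big).
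\]

Let $h(t)\triangleq Ce^{tA}B$ be the impulse response. Its Laplace transform is $\prod g_i/\prod(z+a_i)$. The function $h$ is positive on $(0,\infty)$, and there is $\tau\ge0$ such that
\begin{equation}\label{eq.unimodal}
h'>0\text{ on }(0,\tau),\qquad h'<0\text{ on }(\tau,\infty).
\end{equation}
Indeed, for $m\ge2$ the exponential polynomial $h'$ has at most $m-1$ real zeros, counted with multiplicity, and $m-2$ of them are at the origin.

For a sequence $\bw=(w_0,w_1,\ldots)$ in $\mathbb{R}_+$, put
\[
\cX(\bw)\triangleq\sum_{j\ge0}F(w_j)e^{(\Phi(w_0)+\dots+\Phi(w_j))A}B
\]
and $\cY\triangleq C\cX$. These are the state and the output produced by an infinite history of measurements, $w_0$ being the latest. The series converges uniformly. Hence $\cX$ is bounded and is continuous under coordinatewise convergence.

\section{Problem formulation: global stability}\label{sec.setup}

A \emph{$k$-cycle} is an orbit of $Q$ with least period $k$. A solution \emph{converges} to a cycle if $X_n$ does. The impulse weights, the intervals and the arcs between impulses then converge too. A 1-cycle is \emph{globally asymptotically stable} (GAS) if its fixed point $x_*$ is Lyapunov stable for $Q$ and attracts all of $\mathbb{R}^m_+$.

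The 1-cycles correspond to the roots of the equation of periods \cite{CMS09,PRM24}
\[
y=R(y)\triangleq F(y)r(\Phi(y)),\quad r(T)\triangleq\sum\nolimits_{k\ge1}h(kT).
\]
Similarly, let $Y(u,v)\triangleq\cY(u,v,u,v,\ldots)$, that is,
\[
Y(u,v)=C(I-e^{PA})^{-1}\big(F(u)e^{\Phi(u)A}+F(v)e^{PA}\big)B
\]
with $P=\Phi(u)+\Phi(v)$. The solutions of the two scalar equations
\begin{equation}\label{eq.two}
v=Y(u,v),\qquad u=Y(v,u)
\end{equation}
give all the 1-cycles ($u=v$) and all the 2-cycles ($u\ne v$). For a 1-cycle to be GAS, it is clearly necessary that \eqref{eq.two} have only one solution.

\textbf{Problem A.} \textit{When is this necessary condition also sufficient?}

In dosing, the controller often works with late or averaged measurements. This is modeled by
\begin{equation}\label{eq.delay}
\begin{gathered}
T_n=\Phi(u_n),\qquad\lambda_n=F(v_n),\\
u_n,v_n\in\operatorname{conv}\{y_k:\alpha_n\le k\le n\},\quad\alpha_n\to\infty.
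\end{gathered}
\end{equation}
Here finitely many values $y_k\ge0$ with $k<0$ may be supplied as initial data. The nominal feedback corresponds to $\alpha_n=n$.

\textbf{Problem B.} \textit{When do all solutions converge to the 1-cycle under every feedback of the form \eqref{eq.delay}?}

\section{Main Results}\label{sec.main}

\subsection*{Problem A: The 2-cycle test}

In this subsection $F$ and $\Phi$ are Lipschitz with constants $L_F$ and $L_\Phi$. They need not be monotone. We separate the slowest stage, with rate $a\triangleq\min_ia_i$, from the others. For $m\geq2$, the function $\hat h\triangleq h'+ah\ge0$ is the impulse response of the chain without that stage. For $m=1$ it vanishes. Put
\[
\begin{split}
K(T,s)&\triangleq h(T+s)-e^{-aT}h(s)\\
&=\int_0^Te^{-a(T-t)}\hat h(s+t)\,dt\ge0.
\end{split}
\]
Writing $\theta_j=\Phi(w_j)$, define
\begin{equation}\label{eq.G}
\begin{split}
G(\bw)&\triangleq\cY(\bw)+e^{-a\theta_0}\big(w_0-\cY(w_1,w_2,\ldots)\big)\\
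&=e^{-a\theta_0}w_0+F(w_0)h(\theta_0)\\
&\quad+\sum\nolimits_{j\ge1}F(w_j)K(\theta_0,\theta_1+\dots+\theta_j).
\end{split}
\end{equation}
Let $c_0$ be the supremum of $G(\bw)-e^{-a\theta_0}w_0$. Fix $c>c_0/(1-e^{-a\Phi_1})$ and put $J\triangleq[0,c]$. Then $G$ maps $J^{\mathbb{N}_0}$ into $J$.

Let $K_j$ and $K_j'$ be the maxima of $K$ and $|\partial_sK|$ over $T\in[\Phi_1,\Phi_2]$, $s\in[j\Phi_1,j\Phi_2]$. By \eqref{eq.G}, for $k\ge1$ the function $G$ is Lipschitz in $w_k$ with the constant
\[
\epsilon_k\triangleq L_FK_k+L_\Phi F_2\sum\nolimits_{j\ge k}K_j'.
\]
These constants decay exponentially in $k$. Next, let
\begin{equation}\label{eq.Gamma}
\begin{split}
\Gamma(u,v)&\triangleq G(u,v,u,v,\ldots)\\
&=Y(u,v)+e^{-a\Phi(u)}\big(u-Y(v,u)\big).
\end{split}
\end{equation}
Assume that, for each $u\in J$, the function $\Gamma(u,\cdot)$ has slopes in $[-\sigma_-,\sigma_+]$ on $J$, where $\sigma_-\ge0$ and $0\le\sigma_+<1$. Then the equation
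\begin{equation}\label{eq.f}
f(u)=\Gamma(u,f(u))
\end{equation}
defines a unique Lipschitz map $f:J\to J$. Let $f$ have slopes in $[-L,p]$, where $L\ge0$ and $0\le p\le L+1$. If $\Gamma(\cdot,v)$ has slopes in $[-L_0,p_0]$ for all $v$, with $L_0,p_0\geq0$, then $f$ has slopes in $[-L_0,p_0]/(1-\sigma_+)$. The \emph{memory index} is
\begin{gather*}
\chi\triangleq2(1+L)(1+p)\beta,\\
\beta\triangleq\max\Big\{\frac{\sigma_-}{1+\sigma_-},\frac{\sigma_+}{1-\sigma_+}\Big\}+\frac{\sum_{k\ge2}\lfloor k/2\rfloor\epsilon_k}{1-\sigma_+}.
\end{gather*}

\begin{thm}\label{thm.main}
Let $m\geq1$ be arbitrary and $\chi<1$.
\begin{enumerate}[{\rm(a)}]
\item Every solution of IGO($m$) converges to a 1-cycle if and only if there is no 2-cycle.
\item IGO($m$) has a GAS 1-cycle if and only if \eqref{eq.two} has exactly one solution.
\end{enumerate}
\end{thm}

One can always take $\sigma_\pm=\sum_{k\text{ odd}}\epsilon_k$ if this sum is less than one. Suppose now that the modulation is monotone and $\partial_sK\le0$ for $s\ge\Phi_1$. Then $\Gamma$ is non-increasing in $v$, and one can take
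\begin{equation}\label{eq.beta}
\sigma_+=0,\qquad\beta\le\sum\nolimits_{k\ge1}\lceil k/2\rceil\epsilon_k.
\end{equation}
For $m=1$, one has $\chi=0$. For any $m$, the slowest stage may be arbitrarily slow, since $\beta$ involves the other stages through $\hat h$.

The next theorem covers convergence to longer cycles. Let $\Lambda\ge2$ be a Lipschitz constant of $G$ in $w_0$ on $J^{\mathbb{N}_0}$, and put $\mu\triangleq\sum_{k\ge1}k\epsilon_k$.

\begin{thm}\label{thm.N}
Let $N\ge1$ and $25\Lambda^{3N}\mu<1$. Every solution converges to a cycle whose period divides $N$ if and only if every fixed point of $Q^{2N}$ is a fixed point of $Q^N$. When $N$ is a power of two, this means that there is no $2N$-cycle.
\end{thm}

We have not optimized the constant in Theorem~\ref{thm.N}. The constant in Theorem~\ref{thm.main}, in contrast, is the best possible.

\begin{thm}\label{thm.sharp}
The following hold with monotone Lipschitz modulation.
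\begin{enumerate}[{\rm(a)}]
\item For every $\chi_0>1$ there is an IGO with $\chi<\chi_0$ that has a unique 1-cycle, no 2-cycle, and a 4-cycle.
\item For every plant of order $m\ge3$ and every $k_0\geq2$, one can choose $F,\Phi$ so that the 1-cycle is exponentially stable and is the only cycle of period at most $k_0$, but a longer cycle exists.
\end{enumerate}
\end{thm}

\subsection*{Problem B: Delayed and averaged measurements}

Now let the modulation be monotone and merely continuous. For $0<T_-\le T_+$, let $\underline r(T_-,T_+)$ and $\bar r(T_-,T_+)$ be the minimum and the maximum of
\[
S\triangleq\sum\nolimits_{k\ge1}h(\theta_1+\dots+\theta_k)
\]
over all sequences $\theta_k\in[T_-,T_+]$. Lemma~\ref{lem.bang} below reduces them to finitely many one-dimensional optimizations. Define a map on compact intervals of $\mathbb{R}_+$ by
\[
\cR[u,v]\triangleq\big[F(v)\underline r,\;F(u)\bar r\big],
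\]
where $\underline r$ and $\bar r$ are evaluated at $(\Phi(u),\Phi(v))$. Starting from $I_0=[0,F_2\bar r(\Phi_1,\Phi_2)]$, the intervals $I_{k+1}=\cR I_k$ decrease to an interval $I_\infty$.

\begin{thm}\label{thm.robust}
Let $m\ge1$ be arbitrary and the modulation be monotone.
\begin{enumerate}[{\rm(a)}]
\item Under any feedback \eqref{eq.delay}, all limit points of $y_n$ lie in $I_\infty$. If $I_\infty$ is a point, then the 1-cycle is unique, is GAS, and attracts all solutions under \eqref{eq.delay}.
\item If $F$ or $\Phi$ is strictly monotone, then some solution under \eqref{eq.delay} has $[\liminf y_n,\limsup y_n]=I_\infty$.
\end{enumerate}
In case {\rm(b)}, therefore, all solutions under \eqref{eq.delay} converge to the 1-cycle if and only if $I_\infty$ is a point.
\end{thm}

\begin{cor}\label{cor.R}
Let $m\le2$, or let $m=3$ and $\Phi_2\le2\Phi_1$. Then $\cR[u,v]=[R(v),R(u)]$. Hence $I_\infty$ is a point if and only if the scalar map $R$ has no point of least period two, and in that case the 1-cycle is GAS.
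\end{cor}

\subsection*{Discussion}

For $m=1$, Theorem~\ref{thm.main}(a) is Coppel's theorem \cite{Cop55}: an interval map without 2-cycles has only convergent orbits. Theorem~\ref{thm.main} extends it to a recurrence with infinite memory. The extensions of scalar theory that we know of are of a different kind. Domination by a scalar map \cite{EJ08} gives sufficient conditions only. The perturbation theorem of \cite{Z99} concerns the persistence of periodic orbits, with a tolerance that depends on the map. The period-doubling theory of \cite{CPT24} is for planar diffeomorphisms. Here the bound depends on the scalar map only through its slopes. This is what keeps the test exact up to the bifurcation point.

Theorem~\ref{thm.robust}(a) follows the small-gain argument of Angeli and Sontag \cite{AS03} and the nested-set argument for asynchronous iterations \cite{B83}. The new part is the exact gain of a frequency-modulated chain, whose output need not be monotone in the interpulse intervals. For $m=1$ and the nominal feedback, the bound by $R$ in Corollary~\ref{cor.R} is due to Medvedev and Proskurnikov \cite{MP26}. The sinusoidal cycles used for Theorem~\ref{thm.sharp} follow an idea known for Lur'e systems \cite{SC21}.

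The two criteria can be combined. For monotone modulation, composing $F$ and $\Phi$ with the projection onto any $I_k$ does not change the complete sequences defined in Section~\ref{sec.proof}. By Lemma~\ref{lem.complete}(iv), Theorem~\ref{thm.main}(b) may thus be applied to the truncated functions, whose range and slopes are no larger.

\section{Proofs and Auxiliary Results}\label{sec.proof}

\subsection{Lemmas and proof of Theorem~\ref{thm.main}}

Call a sequence $(y_n)_{n\in\mathbb{Z}}$ in $\mathbb{R}_+$ \emph{complete} if $y_{n+1}=\cY(\by_n)$ for all $n$. For any sequence, put $e_n\triangleq y_{n+1}-G(\by_n)$.

\begin{lem}\label{lem.complete}
\begin{enumerate}[{\rm(i)}]
\item The relations $y_n=CX_n$ and $X_{n+1}=\cX(\by_n)$ identify the complete sequences with the bounded bi-infinite orbits of $Q$. Least periods are preserved.
\item A bounded sequence is complete if and only if $e_n\equiv0$. Complete sequences lie in $J$.
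\item After a shift of the index, the output of any solution lies in $J$ for $n\ge0$. If $y_n\triangleq0$ for $n<0$, then $X_{n+1}-\cX(\by_n)$ and $e_n$ decay exponentially as $n\to\infty$.
\item A 1-cycle is GAS if and only if its output is the only complete sequence.
\end{enumerate}
\end{lem}
\begin{pf}
Iterating $Q$ gives
\[
X_{n+1}=e^{(t_{n+1}-t_k)A}X_k+\sum_{j=k}^n\lambda_je^{(t_{n+1}-t_j)A}B.
\]
Letting $k\to-\infty$ proves (i). Put $\eta_n=y_n-\cY(\by_{n-1})$. By \eqref{eq.G},
\[
e_n=\eta_{n+1}-e^{-a\Phi(y_n)}\eta_n.
\]
A bounded sequence $\eta_n$ with $e_n\equiv0$ on $\mathbb{Z}$ must vanish. Along a solution, $\eta_n$ and hence $e_n$ decay exponentially. Since $y_{n+1}\le e^{-a\Phi_1}y_n+c_0+e_n$, we obtain (ii) and (iii).

Suppose that the output of $x_*$ is the only complete sequence. Orbits starting in a bounded set are uniformly bounded. If they did not converge to $x_*$ uniformly, a diagonal argument would produce another bounded bi-infinite orbit. Uniform convergence and the continuity of $Q$ imply Lyapunov stability. Conversely, a GAS fixed point attracts compact sets uniformly, so there is no other bounded bi-infinite orbit. $\square$
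\end{pf}

The following lemma is the core of the proof. Its Lyapunov function involves the measure of the set of levels that an orbit is already prevented from reaching.

\begin{lem}\label{lem.lyap}
Let $f:J\to J$ have slopes in $[-L,p]$, where $L\ge0$ and $0\le p\le L+1$. Suppose that $f$ has no point of least period two, and put $\gamma\triangleq2(1+L)(1+p)$. Then there is a continuous $V:J\to\mathbb{R}$ such that, for all $x,z,w\in J$,
\begin{equation}\label{eq.lyap}
\begin{split}
|w-x|\le{}&V(x)-V(z)\\
&+(\gamma-1)|z-f(x)|+|w-f(z)|.
\end{split}
\end{equation}
\end{lem}
\begin{pf}
Reflecting $J$ preserves the hypotheses, so each statement below has a mirror image, which we use without further proof.

\textbf{Step 1.} We recall from \cite{Cop55} that
\begin{equation}\label{eq.coppel}
f(x)>x\ \Longrightarrow\ f^2(x)>x.
\end{equation}
Suppose instead that $f^2(x)\le x<f(x)$. If $f$ has a fixed point below $x$, take $z$ slightly above the largest one. Then $z<f(z)<x$, and hence $f^2(z)>z$. Otherwise take $z=0$. In both cases $f^2$ has a fixed point in $[z,x]$ and $f$ has none, a contradiction.

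\textbf{Step 2.} Let $W(x)$ be the Lebesgue measure of the following relatively open subset of $J$:
\[
\begin{split}
\cE(x)\triangleq{}&\{s<x:\ f>s\text{ on }[s,x]\}\\
&\cup\{s>x:\ f<s\text{ on }[x,s]\}.
\end{split}
\]
We claim that $\cE(x)\subset\cE(f(x))$. Let $s\in\cE(x)$ and $s<x$. Then $s<f(x)$. If $s\notin\cE(f(x))$, there is $z\in(x,f(x)]$ with $f(z)\le s$. Since $f(x)\ge z>f(z)$, some $z'\in[x,z)$ has $f(z')=z$. Then $f^2(z')\le s<z'<f(z')$, contrary to \eqref{eq.coppel}.

\textbf{Step 3.} The function $W$ is Lipschitz with constant $1+L$. Indeed, let $x<x'$ and $s\in\cE(x)\setminus\cE(x')$. Either $s\in(x,x']$, or $s<x$ and $f(z)\le s<f(x)$ for some $z\in(x,x']$. In the second case
\[
f(x)-L(x'-x)\le s<f(x).
\]
Hence $W(x)-W(x')\le(1+L)(x'-x)$. The bound on $W(x')-W(x)$ is its mirror image.

\textbf{Step 4.} Put $V(x)\triangleq|f(x)-x|-2pW(x)$. We claim that
\begin{equation}\label{eq.decr}
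|f^2(x)-x|+V(f(x))\le V(x).
\end{equation}
Write $x'=f(x)$ and $x''=f(x')$. We may assume $x'>x$, and then $x''>x$ by \eqref{eq.coppel}. If $x''\le x'$, then $x''-x=|x'-x|-|x''-x'|$, and \eqref{eq.decr} follows from Step~2.

Now let $d\triangleq x''-x'>0$. Then $d\le p(x'-x)$, so $p>0$. Take $s\in(x'-d/p,x')$, which implies $s>x$. For $z\in[s,x']$,
\[
f(z)\ge x''-p(x'-z)>x'>s.
\]
Thus $s\in\cE(x')$. Also $s\notin\cE(x)$, because $f(s)>s>x$. With Step~2 this gives $W(x')-W(x)\ge d/p$. Therefore
\[
V(x)-V(x')\ge(x'-x)-d+2d=x''-x.
\]

\textbf{Step 5.} For fixed $x$, the function
\[
|f(z)-x|+|f(z)-z|=\max\{|2f(z)-z-x|,|z-x|\}
\]
is Lipschitz in $z$ with constant $2L+1$, because $p\le L+1$. By Step~3, $|f(z)-x|+V(z)$ is Lipschitz in $z$ with constant $2L+1+2p(1+L)=\gamma-1$. At $z=f(x)$ it is at most $V(x)$, by \eqref{eq.decr}. The inequality $|w-x|\le|w-f(z)|+|f(z)-x|$ now gives \eqref{eq.lyap}. $\square$
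\end{pf}

\begin{lem}\label{lem.sum}
Let $f$ and $\gamma$ be as in Lemma~\ref{lem.lyap}, and let $N\ge1$. For a sequence $(y_n)_{n\in\mathbb{Z}}$ in $J$, put
\[
\Delta_n\triangleq|y_{n+2N}-y_n|,\qquad\delta_n\triangleq|y_{n+N}-f(y_n)|.
\]
Let $n_0\in\{0,-\infty\}$ and suppose that
\begin{equation}\label{eq.defect}
\delta_n\le\sum\nolimits_{j\ge1}\beta_j\Delta_{n-j}+\tilde e_n,\qquad n\ge n_0,
\end{equation}
where $\tilde e_n\geq0$ is summable, $\beta_j\ge0$, $\sum j\beta_j<\infty$ and $\gamma\sum\beta_j<1$. Then $\sum_{n\ge n_0}\Delta_n<\infty$. If, in addition, $n_0=-\infty$, $\tilde e_n\equiv0$, and $y_n$ has one and the same limit as $n\to\pm\infty$, then $y_n$ is constant.
\end{lem}
\begin{pf}
By \eqref{eq.lyap},
\begin{equation}\label{eq.diss}
\Delta_n\le V(y_n)-V(y_{n+N})+(\gamma-1)\delta_n+\delta_{n+N}.
\end{equation}
Sum this over $n_1\le n\le n_2$, where $n_1\ge n_0$, and let $\Sigma$ be the sum of the left-hand sides. Since $\Delta_n\le c$, we have $\sum_{n=n_1}^{n_2+N}\Delta_{n-j}\le\Sigma+(j+N)c$. Hence
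\[
\Sigma\le2N\max|V|+\gamma\sum_j\beta_j\big(\Sigma+(j+N)c\big)+\gamma\sum_n\tilde e_n.
\]
This bounds $\Sigma$ independently of $n_1$ and $n_2$. Under the additional assumptions, sum \eqref{eq.diss} over $\mathbb{Z}$. The terms with $V$ cancel, which leaves $\sum\Delta_n\le\gamma\sum\beta_j\sum\Delta_n$. So $\Delta_n\equiv0$, and a periodic convergent sequence is constant. $\square$
\end{pf}

\subsubsection*{Proof of Theorem~\ref{thm.main}}

Necessity is clear in both parts. Assume that there is no 2-cycle. If $f(u)=v$ and $f(v)=u$, then the sequence $\ldots,u,v,u,v,\ldots$ has $e_n\equiv0$. It is complete by Lemma~\ref{lem.complete}(ii), so $u=v$. Thus Lemma~\ref{lem.lyap} applies to $f$.

Let $(y_n)$ be any sequence in $J$, and take $N=1$. Put $\rho_n\triangleq y_{n+1}-\Gamma(y_n,y_{n-1})$. In $G(\by_n)$, replace each $y_{n-k}$ by $y_n$ if $k$ is even and by $y_{n-1}$ if $k$ is odd. This gives
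\[
|\rho_n|\le|e_n|+\sum_{k\ge2}\epsilon_k\sum_{i=0}^{\lfloor k/2\rfloor-1}\Delta_{n-k+2i}.
\]
By \eqref{eq.f}, for some $\sigma\in[-\sigma_-,\sigma_+]$,
\[
\Gamma(y_n,y_{n-1})-f(y_n)=\sigma\big(y_{n-1}-f(y_n)\big).
\]
Consequently,
\[
y_{n+1}-f(y_n)=\frac{\rho_n-\sigma(y_{n+1}-y_{n-1})}{1-\sigma}.
\]
Hence \eqref{eq.defect} holds with $\sum\beta_j=\beta$ and $\tilde e_n=|e_n|/(1-\sigma_+)$. The $\beta_j$ decay exponentially, and $\gamma\beta=\chi<1$.

For the output of a solution, Lemmas~\ref{lem.complete}(iii) and~\ref{lem.sum} show that $y_{2n}$ and $y_{2n+1}$ converge. By the continuity of $\cY$, their limits form a complete sequence of period two, which must be constant. Then $X_n$ converges to the corresponding fixed point, by Lemma~\ref{lem.complete}(iii). This proves (a).

Now let the 1-cycle be unique, with output $y_*$. For a complete sequence, the same argument with $n_0=-\infty$ gives $y_n\to y_*$ as $n\to\pm\infty$. By Lemma~\ref{lem.sum}, $y_n\equiv y_*$. Lemma~\ref{lem.complete}(iv) proves (b). $\square$

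\subsection{Proof of Theorem~\ref{thm.N}}

Only sufficiency needs proof. Put $M=2N$. For an $M$-periodic sequence $\mathbf{u}$ in $J$, define the residuals $d_j(\mathbf{u})\triangleq u_j-G(u_{j-1},u_{j-2},\ldots)$.

\textbf{Step 1.} Let $\mathbf{u},\mathbf{v}$ be two such sequences, $D_j=|u_j-v_j|$ and $D=\max D_j$. Suppose that, for each $j=1,\ldots,M-1$, either $D_j=0$ or $|d_j(\mathbf{u})-d_j(\mathbf{v})|\le\varepsilon$. Then $D_j\le\Lambda D_{j-1}+\mu D+\varepsilon$. Since $\Lambda\ge2$, induction gives $D_j\le\Lambda^j(D_0+\varepsilon+\mu D)$. As $\mu\Lambda^M\le1/2$, it follows that $\mu D\le D_0+\varepsilon$. Therefore
\begin{equation}\label{eq.comp}
D_j\le2\Lambda^j(D_0+\varepsilon),\qquad0\le j<M.
\end{equation}

\textbf{Step 2.} For each $u\in J$, Brouwer's theorem on $J^{M-1}$ gives an $M$-periodic sequence $\mathbf{u}$ with $u_0=u$ and $d_1=\dots=d_{M-1}=0$. By \eqref{eq.comp}, this sequence is unique, and the map $f_N(u)\triangleq u_N$ is Lipschitz with constant $2\Lambda^N$.

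Suppose that $f_N(u)=v$ and $f_N(v)=u$. Let $\mathbf{v}$ be the sequence built from $v$, shifted by $N$ places. Then $D_0=D_N=0$, and at all other indices modulo $M$ both residuals vanish. By \eqref{eq.comp}, $\mathbf{u}=\mathbf{v}$, so all residuals vanish. This sequence is complete and $2N$-periodic. By hypothesis it is $N$-periodic, that is, $u=v$. Thus Lemma~\ref{lem.lyap} applies to $f_N$ with $L=p=2\Lambda^N$, and $\gamma\le12.5\Lambda^{2N}$.

\textbf{Step 3.} Consider the output of a solution, as in Lemma~\ref{lem.complete}(iii), and fix $n\ge0$. Let $\mathbf{v}$ be the $M$-periodic sequence with $v_j=y_{n+j}$ for $0\le j<M$. For $i\ge1$, telescoping gives $|v_{-i}-y_{n-i}|\le\sum_{l=1}^i\Delta_{n-l}$. So, for $1\le j<M$,
\[
|d_j(\mathbf{v})|\le\varepsilon\triangleq\sum_{i=0}^{M-2}|e_{n+i}|+\sum_{k\ge1}\epsilon_k\sum_{l=1}^k\Delta_{n-l}.
\]
Compare $\mathbf{v}$ with the sequence built from $u=y_n$. By \eqref{eq.comp}, $|y_{n+N}-f_N(y_n)|\le2\Lambda^N\varepsilon$. This is \eqref{eq.defect} with $\sum\beta_j=2\Lambda^N\mu$, and $\gamma\sum\beta_j\le25\Lambda^{3N}\mu<1$.

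By Lemma~\ref{lem.sum}, each subsequence $(y_{Mn+i})_n$ converges. The limit is a complete sequence of period $2N$, hence of period $N$. Lemma~\ref{lem.complete}(iii) gives the convergence of the states. $\square$

\subsection{Proof of Theorem~\ref{thm.sharp}}

Take $\Phi\equiv T$, so that the 1-cycle is unique for any non-increasing $F$. Put $h_k=h(kT)$ and $H(z)=\sum_{k\ge1}h_kz^{-k}$. Complete sequences satisfy
\begin{equation}\label{eq.conv}
y_j=\sum\nolimits_{k\ge1}h_kF(y_{j-k}).
\end{equation}
Suppose that $H(e^{2\pi\imath/n})=-1/\kappa<0$ for some $n\ge3$. Let $y_*=H(1)$ and $y_j=y_*+\varepsilon\cos(2\pi j/n)$, with $\varepsilon>0$ small. If
\begin{equation}\label{eq.affine}
F(y_j)=1-\kappa(y_j-y_*)\quad\text{for all }j,
\end{equation}
then \eqref{eq.conv} holds, and $(y_j)$ is an $n$-cycle.

(a) Let $T=1$ and $a_i=a=(m-1)\alpha$ for all $i$, with $\alpha\in[0.5,0.6]$. Then $h_k$ is proportional to $(ke^{-\alpha k})^{m-1}$. For these $\alpha$, the number $ke^{-\alpha k}$ has a strict maximum over the integers at $k=2$. Thus, uniformly in $\alpha$,
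\begin{equation}\label{eq.conc}
h_2^{-1}\sum\nolimits_{k\ne2}kh_k\to0,\qquad m\to\infty.
\end{equation}
Consider $\operatorname{Im}H(\imath)=-h_1+h_3-h_5+\dots$ for large $m$. The term $h_3$ dominates at $\alpha=0.5$, since $3>e$. The term $h_1$ dominates at $\alpha=0.6$, since $3<e^{1.2}$. So $H(\imath)$ is real for some intermediate $\alpha$. By \eqref{eq.conc}, $H(\imath)=-1/\kappa$ with $\kappa h_2\to1$.

Let $F(y)=1-\kappa(y-y_*)$ for $|y-y_*|\le\varepsilon$, extended continuously by constants. Then there is a 4-cycle. Let $h_{\rm e}$ and $h_{\rm o}$ be the sums of $h_k$ over even and odd $k$. Equations \eqref{eq.two} give
\[
v-u=(h_{\rm e}-h_{\rm o})\big(F(v)-F(u)\big).
\]
As $h_{\rm e}>h_{\rm o}$ and $F$ is non-increasing, $u=v$. So there is no 2-cycle.

Finally, $0\le K(1,j)\le h_{j+1}$. By \eqref{eq.G}, we can take $\sigma_+=0$, $\sigma_-=\kappa h_{\rm e}$, $L=\kappa h_{\rm o}$ and $p=e^{-a}$, and we have $\epsilon_k\le\kappa h_{k+1}$. By \eqref{eq.conc}, $L,p\to0$ and $\beta\to1/2$. Hence $\chi\to1$ as $m\to\infty$.

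(b) Put $T=2\pi/(n\Omega)$. As $n\to\infty$, the Riemann sum $TH(e^{2\pi\imath/n})$ tends to $\prod g_i/\prod(\imath\Omega+a_i)$, uniformly for $\Omega$ in compact subsets of $(0,\infty)$. Since $m\ge3$, the argument of this limit decreases through $-\pi$ at some $\Omega_0>0$. For large $n$ there is therefore $\Omega$ near $\Omega_0$ with $H(e^{2\pi\imath/n})=-1/\kappa<0$, and $\kappa=O(1/n)$.

By \eqref{eq.unimodal} and summation by parts, $|H(z)|\le2\max h/|1-z|$ for $|z|=1$, $z\neq1$. Fix $n>k_0$ so large that $2\kappa|H(z)|<1$ at all roots of unity $z\ne1$ of order at most $k_0$. Choose a non-increasing $F$ that obeys \eqref{eq.bounds} and \eqref{eq.affine}, has Lipschitz constant $2\kappa$, and equals $1$ near $y_*$. Then an $n$-cycle exists. The 1-cycle is exponentially stable, because $Q'(x_*)=e^{TA}$.

Let $(y_j)$ solve \eqref{eq.conv} and have period $k\le k_0$. The sequence $F(y_{j+1})-F(y_j)$ has zero mean, and its $\ell^2$ norm over a period is at most $2\kappa$ times that of $y_{j+1}-y_j$. By \eqref{eq.conv} and Parseval's identity, the latter norm must be zero. So $(y_j)$ is the 1-cycle. $\square$

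\subsection{Lemma and proof of Theorem~\ref{thm.robust}}

\begin{lem}\label{lem.bang}
The value $\bar r(T_-,T_+)$ is the maximum of
\[
\sum_{k=1}^{j-1}h(kT_+)+Ce^{((j-1)T_++\theta)A}(I-e^{T_-A})^{-1}B
\]
over $\theta\in[T_-,T_+]$ and integers $1\le j\le1+\tau/T_-$. The value $\underline r(T_-,T_+)$ is the minimum, over the same $\theta$ and $j$, of this expression with $T_-$ and $T_+$ interchanged. Moreover, $\bar r$ is strictly decreasing in $T_-$, and $\underline r$ is strictly decreasing in $T_+$.
\end{lem}
\begin{pf}
The extrema exist by compactness. Put $s_k=\theta_1+\dots+\theta_k$ and
\[
S_k\triangleq\partial S/\partial\theta_k=\sum\nolimits_{i\ge k}h'(s_i).
\]
By \eqref{eq.unimodal}, $S_k<0$ if $s_k\ge\tau$, and $S_{k+1}<S_k$ if $s_k<\tau$. Let $j$ be the first index with $S_j\le0$. Then $S_k>0$ for $k<j$, $S_k<0$ for $k>j$, and $(j-1)T_-\le\tau$. A maximizer therefore has $\theta_k=T_+$ for $k<j$ and $\theta_k=T_-$ for $k>j$. For a minimizer the two values are interchanged. Summing the series gives the formulas. Strict monotonicity follows by moving one $\theta_k$ with $k>j$. $\square$
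\end{pf}

\subsubsection*{Proof of Theorem~\ref{thm.robust}}

The map $\cR$ is continuous, preserves inclusion, and takes its values inside $I_0$. Hence $\cR I_\infty=I_\infty$, and $I_\infty$ contains every interval $I$ with $I\subset\cR I$.

(a) Let $I=[\liminf y_n,\limsup y_n]$, and let $I'$ be a compact interval that is a neighborhood of $I$ in $\mathbb{R}_+$. Eventually $u_n,v_n\in I'$. The effect of the initial state and of the earlier impulses tends to zero, so $I\subset\cR I'$. Shrinking $I'$ gives $I\subset\cR I$, whence $I\subset I_\infty$.

Likewise, the closed convex hull $I$ of a complete sequence satisfies $I\subset\cR I$. If $I_\infty=\{y_*\}$, the 1-cycle is thus unique and GAS by Lemma~\ref{lem.complete}(iv). Under \eqref{eq.delay}, $T_n\to\Phi(y_*)$ and $\lambda_n\to F(y_*)$, so $X_n\to x_*$.

(b) Suppose that two past samples $u<v$ enclose $I_\infty$ in the interior of $[u,v]$. Such a pair can be supplied as initial data, since $\min I_\infty>0$. By strict monotonicity and Lemma~\ref{lem.bang}, $I_\infty$ lies in the interior of $\cR[u,v]$.

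Averages of $u$ and $v$ can produce any interval length in $[\Phi(u),\Phi(v)]$. Apply the weight $F(u)$ together with a long initial segment of a maximizing sequence $(\theta_k)$, in reverse order. The resulting sample is as close as desired to $\max\cR[u,v]$, and so exceeds $\max I_\infty$. The weight $F(v)$ and a minimizing sequence then give a sample below $\min I_\infty$. Repeat the construction with these two new samples, and so on. Then $\alpha_n\to\infty$, and part (a) completes the proof. $\square$

\section{An example: dosing of a muscle relaxant}\label{sec.ex}

The neuromuscular blockade model in \cite{MPZ24,MPZ25} is a third-order chain with unit static gain and rates $\alpha,4\alpha,10\alpha$, where $\alpha=0.0374\ \mathrm{min}^{-1}$. Consider frequency modulation with a constant dose. Measuring time in units of $1/\alpha$ and rescaling the output, we get $F\equiv1$ and
\[
h(t)=e^{-t}-\tfrac32e^{-4t}+\tfrac12e^{-10t}.
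\]
Take the period $T_*=1.4$, about the $37.4$ minutes chosen in \cite{MPZ24}, and put $y_*=r(T_*)$. Define
\[
\begin{split}
Z(s)&\triangleq-\sum\nolimits_{j\text{ odd}}h'(jT_*+s)\\
&=\frac{e^{-s}}{2\sinh1.4}-\frac{3e^{-4s}}{\sinh5.6}+\frac{5e^{-10s}}{2\sinh14}
\end{split}
\]
and $k_*\triangleq1/Z(0)\approx4.16$.

\begin{prop}\label{prop.ex}
Let $\Phi$ have values in $[1.2,1.7]$ and slopes in $[0,6]$, and let $\Phi(y_*)=T_*$. If
\begin{equation}\label{eq.sector}
|\Phi(y)-T_*|\le k_*|y-y_*|\quad\text{for all }y\geq0,
\end{equation}
then the 1-cycle is GAS. If $\Phi$ is affine near $y_*$ with slope $k>k_*$, then the 1-cycle is unstable.
\end{prop}

In particular, a saturated affine controller with these bounds and slope $k$ gives a GAS 1-cycle exactly when $k\le k_*$. The test of Corollary~\ref{cor.R} already fails for $k>1/|r'(T_*)|\approx2.43$, so Theorem~\ref{thm.main} is needed to reach the true limit.

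\begin{pf}
\textbf{Step 1: $\chi<1$.} Here
\[
K(T,s)=\tfrac32e^{-4s}(e^{-T}-e^{-4T})-\tfrac12e^{-10s}(e^{-T}-e^{-10T}).
\]
For $T,s\ge1.2$, the functions $K$, $-\partial_TK$ and $-\frac14\partial_sK$ lie between $0$ and $\frac32e^{-T-4s}$. Also, $h(T)$ and $-h'(T)$ lie between $0$ and $e^{-T}$. Put $q=e^{-4.8}$. Then $c_0<0.305$, so we can take $c=0.44$. Further, $\epsilon_k\le36e^{-1.2}q^k/(1-q)<0.09q^{k-1}$, and \eqref{eq.beta} gives $\beta<0.091$.

In \eqref{eq.G} with $\bw=(u,v,u,v,\ldots)$, the sum $\theta_1+\dots+\theta_j$ contains $\lfloor j/2\rfloor$ terms equal to $\Phi(u)$. Hence $\partial_u\Gamma=e^{-\Phi(u)}(1-b\,\Phi'(u))$ almost everywhere, with
\[
0\le b\le0.44+1+\sum_{j\ge1}\big(\tfrac32+6\lfloor j/2\rfloor\big)q^j<1.453.
\]
We can thus take $L=2.33$ and $p=0.302$, which gives $\chi<0.8$.

\textbf{Step 2: no 2-cycle.} The 1-cycle is unique because $r$ is decreasing on $[1.2,\infty)$. Suppose that \eqref{eq.two} has a solution with $u<v$. By \eqref{eq.Gamma}, $f$ interchanges $u$ and $v$, so its only fixed point $y_*$ lies between them. Write $\Phi(u)=T-d$ and $\Phi(v)=T+d$. Then $0<d\le0.25$ and
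\[
u=\sum_{j\text{ even}}h(jT)+\sum_{j\text{ odd}}h(jT+d),
\]
while $v$ is the same expression with $-d$ in place of $d$. On $[1.15,\infty)$, the function $h$ is decreasing and strictly convex.

If $T\le T_*$, then
\[
y_*-u\le\int_0^dZ(s)\,ds<\frac d{k_*}\le\frac{T_*-\Phi(u)}{k_*},
\]
contrary to \eqref{eq.sector}. Let $T>T_*$. For $|s|\le0.25$, the sum $Z''(s)+Z''(-s)$ equals
\[
\frac{\cosh s}{\sinh1.4}-\frac{96\cosh4s}{\sinh5.6}+\frac{500\cosh10s}{\sinh14},
\]
which is less than $0.55-0.70+0.01<0$. So $Z(s)+Z(-s)\le2Z(0)$, and
\[
v-u<\int_{-d}^dZ(s)\,ds\le\frac{2d}{k_*}=\frac{\Phi(v)-\Phi(u)}{k_*}.
\]
This again contradicts \eqref{eq.sector}. By Theorem~\ref{thm.main}(b), the 1-cycle is GAS.

\textbf{Step 3: instability.} If $\Phi$ is affine near $y_*$ with slope $k$, then $Q'(x_*)=e^{T_*A}+kAx_*C$. Consequently,
\[
\det(I+Q'(x_*))=\det(I+e^{T_*A})(1-k/k_*).
\]
For $k>k_*$, there is a multiplier less than $-1$. $\square$
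\end{pf}

\begin{rem}
{\rm In the original units, the controller designed in \cite{MPZ24} is $F=415.5321+0.0313\varphi$ and $\Phi=38.3105-0.094\varphi$, where $\varphi(y)=100/(1+(y/3.2425)^{2.6677})$. Its local stability was shown there. Its intervals lie in $[28.9,38.4]$, so Corollary~\ref{cor.R} applies. On this range $r<0.03$ and $|r'|<0.002$. Moreover, $R>7$ everywhere, and $|\varphi'(y)|<4$ for $y\ge7$. Thus $|R'|<0.33$ on the range of $R$, and $R$ has no point of least period two. This 1-cycle is therefore GAS, and it remains attracting under any feedback \eqref{eq.delay}.}
\end{rem}

\section{Conclusions}

For an IGO of any order with memory index below one, global stability of the 1-cycle is equivalent to the absence of other cycles with one or two impulses per period. The bound on the index is optimal. For strictly monotone modulation, global convergence under delayed and averaged measurements is characterized with no restriction on the plant. One case is not settled here: the nominal loop when $\chi\ge1$ and $I_\infty$ is not a point. By Theorem~\ref{thm.sharp}, no test limited to local stability and cycles of bounded period can decide that case in general.

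\begin{thebibliography}{99}
\bibitem{AS03} D.~Angeli and E.D.~Sontag. Monotone control systems. \emph{IEEE Trans. Autom. Control}, 48:1684--1698, 2003.
\bibitem{B83} D.P.~Bertsekas. Distributed asynchronous computation of fixed points. \emph{Math. Programming}, 27:107--120, 1983.
\bibitem{C20} A.N.~Churilov. Orbital stability of periodic solutions of an impulsive system with a linear continuous-time part. \emph{AIMS Mathematics}, 5:96--110, 2020.
\bibitem{CMS09} A.~Churilov, A.~Medvedev, and A.~Shepeljavyi. Mathematical model of non-basal testosterone regulation in the male by pulse modulated feedback. \emph{Automatica}, 45:78--85, 2009.
\bibitem{Cop55} W.A.~Coppel. The solution of equations by iteration. \emph{Proc. Cambridge Philos. Soc.}, 51:41--43, 1955.
\bibitem{CPT24} S.~Crovisier, E.~Pujals, and C.~Tresser. Mildly dissipative diffeomorphisms of the disk with zero entropy. \emph{Acta Math.}, 232, 2024.
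\bibitem{EJ08} H.A.~El-Morshedy and V.~Jim\'enez L\'opez. Global attractors for difference equations dominated by one-dimensional maps. \emph{J. Difference Equ. Appl.}, 14:391--410, 2008.
\bibitem{GC98} A.Kh.~Gelig and A.N.~Churilov. \emph{Stability and Oscillations of Nonlinear Pulse-Modulated Systems}. Birkh\"auser, 1998.
\bibitem{MP26} A.~Medvedev and A.V.~Proskurnikov. Output corridor impulsive control of first-order continuous system with non-local attractivity analysis. arXiv:2604.01959, 2026.
\bibitem{MPZ24} A.~Medvedev, A.V.~Proskurnikov, and Zh.T.~Zhusubaliyev. Output corridor control via design of impulsive Goodwin's oscillator. arXiv:2310.11944, 2023.
\bibitem{MPZ25} A.~Medvedev, A.V.~Proskurnikov, and Zh.T.~Zhusubaliyev. Design of cycles by impulsive feedback: application to discrete dosing. arXiv:2511.22417, 2025.
\bibitem{PM24} A.V.~Proskurnikov and A.~Medvedev. Stability properties of the impulsive Goodwin's oscillator in 1-cycle. In \emph{Proc. 63rd IEEE Conf. Decision and Control}, pages 601--606, 2024.
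\bibitem{PRM24} A.V.~Proskurnikov, H.~Runvik, and A.~Medvedev. Cycles in impulsive Goodwin's oscillators of arbitrary order. \emph{Automatica}, 159:111379, 2024.
\bibitem{SC21} P.~Seiler and J.~Carrasco. Construction of periodic counterexamples to the discrete-time Kalman conjecture. \emph{IEEE Control Syst. Lett.}, 5:291--296, 2021.
\bibitem{Z99} P.~Zgliczy\'nski. Sharkovskii's theorem for multidimensional perturbations of one-dimensional maps. \emph{Ergodic Theory Dynam. Systems}, 19:1655--1684, 1999.
\bibitem{ZCM12} Zh.T.~Zhusubaliyev, A.N.~Churilov, and A.~Medvedev. Bifurcation phenomena in an impulsive model of non-basal testosterone regulation. \emph{Chaos}, 22:013121, 2012.
\end{thebibliography}

\appendix
\section{Proof of Corollary~\ref{cor.R}}

We use the following consequence of the Opitz formula and the mean-value theorem for divided differences \cite{PRM24}. If $\omega$ is real analytic on $(0,\infty)$ and $T>0$, then the $i$th entry of $\omega(-TA)B$ equals
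\[
g_1\cdots g_{i-1}(-T)^{i-1}\omega^{(i-1)}(\zeta)/(i-1)!
\]
for some $\zeta>0$. For $m\le3$, this vector is therefore positive whenever $\omega>0$, $\omega'<0$ and $\omega''>0$.

Put $X^T=(e^{-TA}-I)^{-1}B$ and $\xi(s)=e^{sA}(X^T+B)$. Then $\xi(T)=X^T$ and $CX^T=r(T)$. Taking $\omega(x)=x/(e^x-1)$ gives $AX^T<0$, as also shown in \cite{MPZ25}. Taking $\omega(x)=1/(e^{x/2}+1)$ gives $\xi(T/2)>X^T$. Since $\xi'(s)=e^{(s-T)A}AX^T$, we have $\xi(s)\le X^T$ for $s\ge T$.

The exponential polynomial $\xi_i(s)-X_i^T$ has at most $i$ real zeros, counted with multiplicity. It vanishes at $T$ and is positive just to the left of $T$. For $i\ge2$ it also vanishes at $0$. For $i\le2$, it is thus positive on $(0,T)$. For $i=3$, it has at most one further zero and is positive at $T/2$, so it is positive on $[T/2,T)$.

Now let $\Phi_1\le T_-\le s\le T_+\le\Phi_2$. Under the hypotheses of the corollary, the order-preserving map $x\mapsto e^{sA}(x+B)$ leaves both sets $\{x\le X^{T_-}\}$ and $\{x\ge X^{T_+}\}$ invariant. Apply these maps with $s=\theta_k,\theta_{k-1},\ldots,\theta_1$ in turn, and let $k\to\infty$. The last entry of the result tends to $S$ from any starting point. Hence $r(T_+)\le S\le r(T_-)$, and constant sequences attain both bounds.

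So $\cR[u,v]=[R(v),R(u)]$. The endpoints of $I_\infty$ are interchanged by $R$. Conversely, any two points interchanged by $R$ span an interval fixed by $\cR$, which lies in $I_\infty$. Theorem~\ref{thm.robust}(a) completes the proof. $\square$

\end{document}
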